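\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\newcommand{\U}{\mathrm U}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{>0}}

\begin{document}
\title[Annihilators of highest weight $\fsl(\infty)$-modules: a short proof]{A short proof of the Penkov--Petukhov theorems on annihilators of highest weight $\fsl(\infty)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penkov and Petukhov determined which simple highest weight $\fsl(\infty)$-modules have nonzero annihilator, and showed that the annihilators of simple highest weight modules are exactly the prime integrable ideals of $\U(\fsl(\infty))$. We reprove both theorems using only textbook facts about $\fgl(n)$. The first comes down to evaluating a power of a determinant on a highest weight vector, and to the inequality $N!>t^{2N}$ for large $N$. The second is obtained by passing to a limit of dominant weights and replacing the infinite coordinates by transcendental numbers.
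\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$, and all ideals are two-sided. For a finite-dimensional semisimple Lie algebra $\mathfrak g$, no simple highest weight module is faithful over $\U(\mathfrak g)$, and by Duflo's Theorem~\cite{Du} the annihilators of these modules exhaust the primitive ideals. For $\fsl(\infty)$, most simple highest weight modules are faithful. I.~Penkov and A.~Petukhov~\cite{PP2} found all the exceptions. They also proved a version of Duflo's Theorem: the annihilators of simple highest weight modules are the prime integrable ideals, and a single suitably chosen Borel subalgebra produces all of them. The aim of this paper is to give short proofs of these two theorems.

The proofs in~\cite{PP2} draw on three substantial sources. These are the description of associated varieties of ideals of $\U(\fsl(\infty))$ in~\cite{PP1}, A.~Joseph's results linking primitive ideals of $\U(\fsl(n))$ to the Robinson--Schensted algorithm, and A.~Zhilinskii's classification of coherent local systems~\cite{Zh}. The criterion for a nonzero annihilator was extended to $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ in~\cite{PP3}, again by means of nilpotent orbits and partitions. Later it was shown that every primitive ideal of $\U(\fsl(\infty))$ is integrable~\cite{PP4}, and the annihilator of each simple highest weight module was computed~\cite{PP5}. These two papers take the theorems of~\cite{PP2} as input. We do not reprove their results, nor the supplementary Proposition~3.3 and Section~7 of~\cite{PP2}.

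We use none of the three sources above. Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem, complete reducibility and the Nullstellensatz, we need only the three classical facts stated in Section~\ref{SSfd}. There are three steps.
\begin{enumerate}
\item Every nonzero ideal contains a power of a determinant whose entries are commuting root vectors. Applying this element to a highest weight vector gives the necessary conditions on the weight.
\item Every weight satisfying these conditions is the weight of a highest weight vector in a finite tensor product of Fock modules. A dimension count shows that such a product is not faithful.
\item A prime integrable ideal is detected by a sequence of finite-dimensional modules. The coordinatewise limit of their highest weights gives the highest weight we are looking for.
\end{enumerate}

Several ingredients have precedents. Lemma~\ref{Lsym} and its use in Proposition~\ref{Pint} come from~\cite[Section~6.1]{PP2}. The ideas of testing a weight on consecutive pairs of indices, and of making finitely many coordinates generic, also appear in~\cite[Sections~4.5, 5 and~6.2]{PP2}. Proposition~\ref{Pdet} is an elementary substitute for the rank bound of~\cite[Theorem~3.3]{PP1}. A similar extraction of a leading term by the adjoint action was used for the Witt algebra in~\cite{P}. Fock modules are classical~\cite{H}; see~\cite{GP} for related $\fsl(\infty)$-modules, and~\cite[Proposition~4.8]{PP3} for the role of tensor products of symmetric and exterior algebras. Comparing $N!$ with an exponential is A.~Regev's method from the theory of polynomial identities~\cite{R}. Finally, the sequences in Lemma~\ref{Llim} are essentially Zhilinskii's parameters.

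Section~\ref{Spre} fixes notation, and Section~\ref{Sstate} states the two theorems. The three steps are carried out in Sections~\ref{Sa}, \ref{Sb} and~\ref{Sduflo}.

\section{Preliminaries}\label{Spre}

\subsection{The Lie algebra $\fsl(\infty)$ and its Borel subalgebras}
Let $\fgl(\infty)$ be the Lie algebra spanned by the matrix units $e_{ij}$, $i,j\in\N$. Let $\fsl(\infty)$ be its subalgebra of traceless matrices, and $\fh$ the subalgebra of traceless diagonal matrices. For $S\subset\N$, the subalgebras $\fgl(S)$ and $\fsl(S)$ are defined by allowing only indices from $S$; for $S=\{1,\dots,n\}$ we write $\fgl(n)$ and $\fsl(n)$. We put
$$\U:=\U(\fsl(\infty)),\qquad \U_n:=\U(\fsl(n)),$$
and denote by $\U_\Q\subset\U$ the enveloping $\Q$-algebra of the rational matrices in $\fsl(\infty)$. It is countable and spans $\U$. All annihilators are taken in $\U$.

The {\it splitting Borel subalgebras} containing $\fh$ are the subalgebras $\fb=\fh\oplus\bigoplus_{i\prec j}\C e_{ij}$, where $\prec$ is a linear order on $\N$~\cite{DP}. Intervals and initial segments of $\N$ are always understood with respect to $\prec$. The subalgebra $\fb$ is {\it ideal} if the order has the form
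\begin{equation}\label{Eideal}
s_1\prec s_2\prec s_3\prec\dots\prec S_0\prec\dots\prec s_{-3}\prec s_{-2}\prec s_{-1},
\end{equation}
where $S_0$, the set of all remaining indices, is arbitrary and may be empty.

A function $f:\N\to\C$ is {\it locally constant} if $\N$ can be partitioned into finitely many intervals on each of which $f$ is constant. It is {\it almost integral} if $f(i)-f(j)\in\Z$ for all $i,j$ outside some finite set.

\subsection{Highest weight modules}
A nonzero vector $v$ of an $\fsl(\infty)$-module is a {\it highest weight vector of weight $f$} if
$$e_{ij}v=0,\qquad (e_{ii}-e_{jj})v=(f(i)-f(j))v\qquad\text{for all } i\prec j.$$
Up to isomorphism, exactly one simple module $L(f)=L_\fb(f)$ contains such a vector $v_f$. This vector spans its weight space, and $L(f)$ is a quotient of every module generated by a highest weight vector of weight $f$~\cite{DP}. The same holds for $\fsl(F)$ with $F$ finite. We set $I(f):=\Ann L(f)$.

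\subsection{Three facts about $\fgl(n)$}\label{SSfd}
A {\it dominant weight of length $N$} is a sequence of integers $\lambda_1\ge\dots\ge\lambda_N$. Let $V(\lambda)$ be the corresponding simple finite-dimensional $\fgl(N)$-module. Every simple finite-dimensional $\fsl(N)$-module is the restriction of some $V(\lambda)$, and adding a constant to $\lambda$ does not change this restriction. Negative subscripts count from the end: $\lambda_{-i}:=\lambda_{N+1-i}$. For any family $c=(c_i)$ in which $c_{\pm1},\dots,c_{\pm n}\in\Z\cup\{\pm\infty\}$ are defined, we put
$$Q_n(c):=\{\mu\text{ dominant of length }n\mid \mu_i\le c_i\text{ and }\mu_{-i}\ge c_{-i}\text{ for }1\le i\le n\}.$$
\begin{enumerate}
\item[(F1)] If a $\fgl(n)$-module of highest weight $\lambda\in\C^n$ contains a highest weight vector of weight $\mu$, then $(\mu_k-k)_{k\le n}$ is a permutation of $(\lambda_k-k)_{k\le n}$ (Harish-Chandra, see~\cite[7.4.7]{Dix}).
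\item[(F2)] No nonzero element of $\U_n$ annihilates all $V(\mu)$ with $\mu$ of length $n$ (Harish-Chandra, see~\cite[2.5.7]{Dix}).
\item[(F3)] If $\lambda$ is dominant of length $N\ge n$, then the simple $\fgl(n)$-constituents of $V(\lambda)$ are the modules $V(\mu)$ with $\mu\in Q_n(\lambda)$.
\end{enumerate}
For $N=n+1$, (F3) is the interlacing rule~\cite[Theorem~8.1.1]{GW}, and the general case follows by iteration. Indeed, the inequalities $\lambda_i\ge\mu_i\ge\lambda_{i+N-n}$ are clearly necessary. If they hold, then the weights $(\max(\mu_i,\lambda_{i+N-k}))_{i\le k}$ for $n\le k\le N$ form an interlacing chain from $\mu$ to $\lambda$ (here $\mu_i:=-\infty$ for $i>n$).

\subsection{Ideals of $\U$}
An injection $\phi:\N\to\N$ induces an endomorphism of $\U$ by $e_{ij}\mapsto e_{\phi(i)\phi(j)}$. We denote it by $\phi$ as well.

\begin{lemma}\label{Lsym}
For every ideal $I\subset\U$ we have $\phi^{-1}(I)=I$.
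\end{lemma}
\begin{proof}
On $\U_n$, the map $\phi$ is conjugation by a permutation matrix of some size $N$, which can be rescaled to lie in $SL(N)$. The subspace $I\cap\U_N$ is stable under $\ad\fsl(N)$, hence under $SL(N)$.
\end{proof}

An $\fsl(\infty)$-module is {\it integrable} if, for every $n$, it is a sum of finite-dimensional $\fsl(n)$-modules. An ideal is {\it integrable} if it is the annihilator of such a module.

\begin{lemma}\label{Lrat}
An integrable ideal $I$ is spanned by $I\cap\U_\Q$.
\end{lemma}
\begin{proof}
The ideal $I\cap\U_n$ is the joint annihilator of a family of modules $V(\mu)$, and each $V(\mu)$ is defined over~$\Q$. Hence, in a rational PBW basis, $I\cap\U_n$ is the solution space of a system of linear equations with rational coefficients.
\end{proof}

\section{Statements of Main Results}\label{Sstate}

The following are Theorems~3.1 and~3.2 of~\cite{PP2}. In the second one we also allow $I=0$.

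\begin{theorem}\label{T1}
For any splitting Borel subalgebra $\fb\supset\fh$ and any $f:\N\to\C$, the ideal $\Ann L_\fb(f)$ is nonzero precisely when $f$ is locally constant and almost integral.
\end{theorem}

\begin{theorem}\label{T2}
Fix an ideal Borel subalgebra $\fb^0\supset\fh$. For an ideal $I\subset\U$, the following are equivalent:
\begin{enumerate}
\item[(i)] $I=\Ann L_\fb(f)$ for some splitting Borel subalgebra $\fb\supset\fh$ and some $f$;
\item[(ii)] $I$ is prime and integrable;
\item[(iii)] $I=\Ann L_{\fb^0}(f)$ for some $f$.
\end{enumerate}
\end{theorem}

We refer to the necessity of the conditions in Theorem~\ref{T1} as part a), and to their sufficiency as part b).

\section{Proof of Theorem~\ref{T1}~a)}\label{Sa}

Part a) is the combination of Propositions~\ref{Plc} and~\ref{Pai} below. Both are deduced from Proposition~\ref{Pdet}. Note that if the indices $i_1,\dots,i_r,j_1,\dots,j_r$ are distinct, then the $r^2$ elements $e_{j_ki_l}$ commute, and by PBW they generate a polynomial subalgebra of $\U$.

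\begin{proposition}\label{Pdet}
For every nonzero ideal $I\subset\U$ there exist $r,m\ge1$ such that
\begin{equation}\label{Edet}
D^m\in I,\qquad\text{where } D:=\det(e_{j_ki_l})_{1\le k,l\le r},
\end{equation}
for every choice of $2r$ distinct indices $i_1,\dots,i_r,j_1,\dots,j_r$.
\end{proposition}

\begin{proposition}\label{Plc}
If $I(f)\ne0$, then $f$ is locally constant.
\end{proposition}

\begin{proposition}\label{Pai}
If $I(f)\ne0$ and $f$ takes constant values $\alpha$ and $\beta$ on two disjoint infinite intervals, then $\alpha-\beta\in\Z$.
\end{proposition}

\subsection{Proof of Proposition~\ref{Pdet}}
Choose $r$ and $0\ne u\in I\cap\U_r$. In $\U(\fgl(r))$ write
$$u=p(e_{ij})+\text{terms of degree less than }d,$$
where $p$ is a nonzero homogeneous polynomial of degree $d$ on $r\times r$ matrices. Put $X:=\sum_{k\le r}e_{r+k,k}$. For $i,j\le r$ we have $[X,e_{ij}]=e_{r+i,j}$ and $[X,e_{r+i,j}]=0$. By the Leibniz rule,
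$$(\ad X)^du=d!\,p(e_{r+i,j}).$$
So $p$ belongs to the ideal $J:=I\cap\C[e_{r+i,j}\mid i,j\le r]$ of the ring of polynomials on $r\times r$ matrices.

The ideal $J$ is stable under $\ad\fsl(\{r+1,\dots,2r\})$. Hence its zero set is stable under left multiplication by $SL(r)$. If this set contained an invertible matrix $g$, then $p$ would vanish on $SL(r)g$, and by homogeneity on all of $GL(r)$, which is impossible. By the Nullstellensatz, $J$ contains a power of the determinant. This proves~\eqref{Edet} for one choice of indices, and Lemma~\ref{Lsym} gives it for all choices.\qed

\subsection{Proof of Proposition~\ref{Plc}}
Take $r,m$ as in Proposition~\ref{Pdet} for $I=I(f)$. Call a pair $i\prec j$ {\it bad} if $f(i)-f(j)\notin\{0,1,\dots,m-1\}$. We claim that
\begin{equation}\label{Echain}
\text{there is no chain } i_1\prec j_1\prec i_2\prec j_2\prec\dots\prec i_r\prec j_r\text{ in which all pairs }i_k\prec j_k\text{ are bad.}
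\end{equation}
For such a chain we would have $e_{j_ki_l}v_f=0$ whenever $k<l$. Since the entries of $D$ commute, only the diagonal would contribute to $D^mv_f$, so
$$0=D^mv_f=\prod_ke_{j_ki_k}^m\,v_f.$$
Applying $\prod_ke_{i_kj_k}^m$ and computing in the $r$ commuting subalgebras $\fsl(\{i_k,j_k\})$, we would get
$$\prod_{k=1}^r\Big(m!\prod_{s=0}^{m-1}\big(f(i_k)-f(j_k)-s\big)\Big)=0,$$
although no factor vanishes. This proves~\eqref{Echain}.

Call a sequence $x_1\prec\dots\prec x_n$ {\it jumping} if $f(x_k)\ne f(x_{k+1})$ for all $k<n$. Any $m+1$ consecutive terms of a jumping sequence include a bad pair. Indeed, if no two neighbours form a bad pair, then $f$ drops by a positive integer at each of the $m$ steps, and so the first and last terms form a bad pair. By~\eqref{Echain}, every jumping sequence has fewer than $r(m+1)$ terms.

Let $\ell(x)$ be the greatest length of a jumping sequence ending at $x$, and let $x\prec y$. If $f(x)=f(y)$, we can replace the last term $x$ by $y$, so $\ell(x)\le\ell(y)$. If $f(x)\ne f(y)$, we can append $y$, so $\ell(x)<\ell(y)$. Thus the level sets of the bounded function $\ell$ are finitely many intervals, and $f$ is constant on each of them.\qed

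\subsection{Proof of Proposition~\ref{Pai}}
Suppose that $\alpha-\beta\notin\Z$, and that the interval with value $\alpha$ comes first. Take $r,m$ as above. Choose $i_1,\dots,i_r$ in the first interval and $j_1,\dots,j_r$ in the second, and let $F$ be the set of these indices. Identify $\fgl(F)$ with $\fgl(2r)$ using $\prec$, so that $f|_F$ becomes $\lambda=(\alpha,\dots,\alpha,\beta,\dots,\beta)$. This weight is a character of the subalgebra $\fp$ of block upper triangular matrices with two blocks of size $r$. The induced module
$$M:=\U(\fgl(2r))\otimes_{\U(\fp)}\C_\lambda$$
is free of rank one over $\C[e_{j_ki_l}]$. In particular, $D^mM\ne0$.

We check that $M$ is simple. A nonzero submodule contains a highest weight vector, say of weight $\mu\in\lambda+\Z^{2r}$. This vector is a homogeneous polynomial of degree $d$ in the $e_{j_ki_l}$, where $\mu_1+\dots+\mu_r=r\alpha-d$. By (F1), the sequences $(\mu_k-k)$ and $(\lambda_k-k)$ are permutations of each other. In both, the entries congruent to $\alpha$ modulo $\Z$ are exactly the first $r$ entries. Comparing the sums of these entries gives $d=0$, so the submodule is $M$.

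Thus $M$ is the simple $\fsl(F)$-module of highest weight $f|_F$, and hence a quotient of $\U(\fsl(F))v_f\subset L(f)$. Therefore $D^mL(f)\ne0$, contrary to~\eqref{Edet}.\qed

\section{Proof of Theorem~\ref{T1}~b)}\label{Sb}

By a {\it Fock module} we mean a vector space with operators $x_i,\xi_i$, $i\in\N$, which satisfy
\begin{equation}\label{Efock}
x_ix_j=\epsilon x_jx_i,\qquad \xi_i\xi_j=\epsilon\xi_j\xi_i,\qquad \xi_ix_j-\epsilon x_j\xi_i=\delta_{ij}
\end{equation}
for a fixed sign $\epsilon=\pm1$. These relations imply that $e_{ij}\mapsto x_i\xi_j$ is a representation of $\fgl(\infty)$. Part b) follows from the next two lemmas, since they make $L(f)$ a subquotient of a module with nonzero annihilator.

\begin{lemma}\label{Lfock}
If $f$ is locally constant and almost integral, then some finite tensor product of Fock modules contains a highest weight vector of weight $f$.
\end{lemma}
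\begin{proof}
Let $P$ be an initial segment of $\N$, with characteristic function $\chi_P$. On the polynomial algebra (for $\epsilon=1$) or the exterior algebra (for $\epsilon=-1$) in variables $y_i$, $i\in\N$, put
$$(x_i,\xi_i):=\begin{cases}(\partial/\partial y_i,\ -\epsilon y_i)&\text{if }i\in P,\\ (y_i,\ \partial/\partial y_i)&\text{if }i\notin P.\end{cases}$$
Then~\eqref{Efock} holds. The vector $1$ is killed by $x_i$ for $i\in P$ and by $\xi_j$ for $j\notin P$. If $i\prec j$, then $i\in P$ or $j\notin P$, so $x_i\xi_j=\epsilon\xi_jx_i$ kills $1$. Also $x_i\xi_i1=-\epsilon\chi_P(i)$. Hence both $\chi_P$ and $-\chi_P$ are weights of highest weight vectors in Fock modules.

Next let $k\in\N$ and $c\in\C$. Take $\epsilon=1$ and $P=\{i\mid i\prec k\}$, and let the same operators act on the space $y_k^c\,\C[y_k^{-1},y_1,y_2,\dots]$. The vector $y_k^c$ is killed by $x_i$ for $i\prec k$ and by $\xi_j$ for $j\succ k$. So it is a highest weight vector, and its weight is $c\chi_{\{k\}}-\chi_P$.

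Weights add under tensor products, so we obtain all finite sums of functions $\pm\chi_P$ and $c\chi_{\{k\}}$. After subtracting from $f$ a constant and finitely many functions $c\chi_{\{k\}}$, we are left with a locally constant function with integer values. Such a function is an integer combination of functions $\chi_P$. Constants do not affect weights of $\fsl(\infty)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lcount}
A tensor product $W$ of $t$ Fock modules has nonzero annihilator.
\end{lemma}
\begin{proof}
Choose $N$ with $N!>t^{2N}$. By PBW, the $N!$ elements
$$u_\sigma:=e_{1,N+\sigma(1)}\,e_{2,N+\sigma(2)}\cdots e_{N,N+\sigma(N)},$$
where $\sigma$ runs over the permutations of $\{1,\dots,N\}$, are linearly independent in $\U$. On $W$, the element $e_{ij}$ acts as $\sum_{s\le t}x_i^{(s)}\xi_j^{(s)}$, the superscript indicating the tensor factor. Any two of the operators $x_i^{(s)},\xi_j^{(s')}$ with different subscripts commute up to sign. Hence every $u_\sigma$ acts as a linear combination of the $t^{2N}$ operators
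$$x_1^{(s_1)}\cdots x_N^{(s_N)}\,\xi_{N+1}^{(s_{N+1})}\cdots\xi_{2N}^{(s_{2N})},\qquad 1\le s_1,\dots,s_{2N}\le t.$$
So a nontrivial linear combination of the $u_\sigma$ acts as zero.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Sduflo}

The zero ideal satisfies all three conditions. Indeed, by Theorem~\ref{T1} it equals $\Ann L_{\fb^0}(f)$ for any injective $f$, so it is primitive and therefore prime. By (F2), it is also the annihilator of the tensor algebra of the natural module, which is integrable. For nonzero ideals we use two propositions.

\begin{proposition}\label{Pint}
If $f$ is constant on an infinite interval $S$, then $I(f)$ is integrable.
\end{proposition}

\begin{proposition}\label{Pduflo}
Every nonzero prime integrable ideal $I$ equals $\Ann L_{\fb^0}(f)$ for some $f$.
\end{proposition}

A locally constant function is constant on some infinite interval, and primitive ideals are prime. So Propositions~\ref{Plc} and~\ref{Pint} give (i)$\Rightarrow$(ii). Proposition~\ref{Pduflo} is (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial.

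\subsection{Proof of Proposition~\ref{Pint}}
Since $S$ is an interval, $\fp:=\fb+\fsl(S)$ is a subalgebra. Since $f$ is constant on $S$, the weight $f$ extends to a character of $\fp$ which vanishes on all root vectors and on $\fsl(S)$. The module induced from this character has $L(f)$ as a quotient, so $\fsl(S)v_f=0$. Consequently, the surjection $\U\to L(f)$, $u\mapsto uv_f$, is a map of $\fsl(S)$-modules for the adjoint action on $\U$. The adjoint action is integrable, so $L(f)$ is integrable over $\fsl(S)$.

Now pull $L(f)$ back along a bijection $\phi:\N\to S$. The result is an integrable $\fsl(\infty)$-module. Its annihilator is $\phi^{-1}(I(f))$, which equals $I(f)$ by Lemma~\ref{Lsym}.\qed

\subsection{Proof of Proposition~\ref{Pduflo}}
We first describe $I$ in terms of finite-dimensional modules.

\begin{lemma}\label{Llim}
For a prime integrable ideal $I$ there exist elements
$$a_1\ge a_2\ge\dots\ge0\ge\dots\ge a_{-2}\ge a_{-1}$$
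of $\Z\cup\{\pm\infty\}$ such that, for all $n\ge2$ and $u\in\U_n\cap\U_\Q$,
\begin{equation}\label{Elim}
u\in I\iff uV(\mu)=0\text{ for all }\mu\in Q_n(a).
\end{equation}
\end{lemma}
\begin{proof}
Let $I=\Ann M$ with $M$ integrable, and list the elements of $\U_\Q\setminus I$ as $u_1,u_2,\dots$. As $I$ is prime, for each $k$ some product $u_1z_1u_2z_2\cdots z_{k-1}u_k$ with $z_i\in\U$ lies outside $I$. Choose an odd $N>2k$ such that all the factors lie in $\U_N$. The product acts nontrivially on some simple $\fsl(N)$-submodule $V(\lambda^k)$ of $M$, and hence so does each of $u_1,\dots,u_k$. Thus
\begin{equation}\label{Eev}
\text{every }u\in\U_\Q\setminus I\text{ acts nontrivially on }V(\lambda^k)\text{ for all large }k.
\end{equation}
Normalize $\lambda^k$ so that its middle coordinate is $0$. By a diagonal argument we can pass to a subsequence along which $a_i:=\lim_k\lambda^k_i$ exists in $\Z\cup\{\pm\infty\}$ for every $i\in\Z\setminus\{0\}$. These limits are ordered as required. If $a_i$ is finite, then $\lambda_i^k=a_i$ for large $k$.

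Each $\mu\in Q_n(a)$ belongs to $Q_n(\lambda^k)$ for large $k$. By (F3), $V(\mu)$ is then an $\fsl(n)$-submodule of $M$, so it is killed by $I\cap\U_n$. Conversely, $Q_n(\lambda^k)\subset Q_n(a)$ for large $k$, because an infinite $a_i$ imposes no condition. By~\eqref{Eev} and (F3), any $u\in\U_n\cap\U_\Q$ outside $I$ therefore acts nontrivially on some $V(\mu)$ with $\mu\in Q_n(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pduflo}]
Take $a$ as in Lemma~\ref{Llim}. If $a_i=+\infty$ for all $i>0$, or $a_i=-\infty$ for all $i<0$, then $Q_n(a)$ contains every dominant weight of length $n$ up to an additive constant. By~\eqref{Elim}, (F2) and Lemma~\ref{Lrat}, this would force $I=0$. Hence the set $R:=\{i\mid a_i=\pm\infty\}$ is finite.

Write the order of $\fb^0$ as in~\eqref{Eideal}. Let $A$ be the set of functions $g:\N\to\C$ such that
$$g|_{S_0}=0,\qquad g(s_i)=a_i\quad\text{for }i\notin R.$$
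This is an affine space with coordinates $g(s_i)$, $i\in R$. Let $Y\subset A$ consist of the functions which are integer valued and nonincreasing with respect to $\prec$. If we use the successive differences of these coordinates and the adjacent finite $a_i$ as new coordinates, then $Y$ becomes $\Z_{\ge0}^R$. So $Y$ is Zariski dense in $A$.

Let $g\in Y$, and put $g_i:=g(s_i)$. The modules $V(g|_F)$, for finite $F\subset\N$, embed into one another with matching highest weight vectors. Their direct limit is simple, so it is $L(g)$. Applying (F3) to sets $F$ which contain $1,\dots,n$ and $s_{\pm1},\dots,s_{\pm n}$, we see that the simple $\fsl(n)$-constituents of $L(g)$ are the $V(\mu)$ with $\mu\in Q_n(g)$. Since $\bigcup_{g\in Y}Q_n(g)=Q_n(a)$, the equivalence~\eqref{Elim} says that, for $u\in\U_\Q$,
\begin{equation}\label{EY}
u\in I\iff uL(g)=0\text{ for all }g\in Y.
\end{equation}

Now choose $f\in A$ whose coordinates $f(s_i)$, $i\in R$, are algebraically independent over $\Q$. Fix $u\in\U_\Q$. For $z,w\in\U_\Q$ and $g\in A$, let $p_{z,w}(g)$ be the coefficient of $v_g$ in the weight decomposition of $zuwv_g\in L(g)$. By PBW, $p_{z,w}$ is a polynomial on $A$ with rational coefficients. As $L(g)$ is simple and $\U_\Q$ spans $\U$, we have $uL(g)=0$ if and only if $p_{z,w}(g)=0$ for all $z,w$. A polynomial with rational coefficients vanishes at $f$ if and only if it is zero, that is, if and only if it vanishes on $Y$. Together with~\eqref{EY}, this gives
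$$I(f)\cap\U_\Q=I\cap\U_\Q.$$

Finally, the nonnegative integers $a_i$, $i\gg0$, are nonincreasing and so eventually constant. Thus $f$ is constant on an infinite interval, and $I(f)$ is integrable by Proposition~\ref{Pint}. Lemma~\ref{Lrat}, applied to both ideals, yields $I=I(f)$.
\end{proof}

\begin{thebibliography}{PP5}
\bibitem[DP]{DP} I.~Dimitrov, I.~Penkov, {\it Weight modules of direct limit Lie algebras}, Int. Math. Res. Not. 1999, no.~5, 223--249.
\bibitem[Dix]{Dix} J.~Dixmier, {\it Enveloping algebras}, Graduate Studies in Mathematics 11, AMS, 1996.
\bibitem[Du]{Du} M.~Duflo, {\it Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. 105 (1977), 107--120.
\bibitem[GW]{GW} R.~Goodman, N.~Wallach, {\it Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.
\bibitem[GP]{GP} D.~Grantcharov, I.~Penkov, {\it Simple bounded weight modules of $\fsl(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$}, arXiv:1807.01899.
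\bibitem[H]{H} R.~Howe, {\it Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989), 539--570.
\bibitem[PP1]{PP1} I.~Penkov, A.~Petukhov, {\it On ideals in the enveloping algebra of a locally simple Lie algebra}, arXiv:1210.0466.
\bibitem[PP2]{PP2} I.~Penkov, A.~Petukhov, {\it Annihilators of highest weight $\fsl(\infty)$-modules}, arXiv:1410.8430.
\bibitem[PP3]{PP3} I.~Penkov, A.~Petukhov, {\it On ideals in $\U(\fsl(\infty))$, $\U(\mathfrak o(\infty))$, $\U(\mathfrak{sp}(\infty))$}, arXiv:1511.01733.
\bibitem[PP4]{PP4} I.~Penkov, A.~Petukhov, {\it Primitive ideals of $\U(\fsl(\infty))$}, arXiv:1608.08934.
\bibitem[PP5]{PP5} I.~Penkov, A.~Petukhov, {\it Primitive ideals of $\U(\fsl(\infty))$ and the Robinson--Schensted algorithm at infinity}, arXiv:1801.06692.
\bibitem[P]{P} A.~Petukhov, {\it Standard identities and two-sided ideals in the enveloping algebra of the Witt algebra}, arXiv:2612.12139.
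\bibitem[R]{R} A.~Regev, {\it Existence of identities in $A\otimes B$}, Israel J. Math. 11 (1972), 131--152.
\bibitem[Zh]{Zh} A.~Zhilinskii, {\it Coherent systems of representations of inductive families of simple complex Lie algebras} (Russian), preprint, Minsk, 1990.
\end{thebibliography}
\end{document}
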